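# Optimal Sequential Transmission over the BSC with Noiseless Feedback: The Average Blocklength up to $o(1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smallest average blocklength with which one of $M$ messages can be sent over the binary symmetric channel (BSC) with noiseless feedback and error probability $\epsilon$. Its leading terms are known, but the best converse leaves an unbounded remainder. We obtain the expansion up to $o(1)$ as $M\to\infty$, uniformly in $\epsilon$, for all but countably many crossover probabilities, including every rational one. When $\epsilon\log M\to0$, the minimum is
$$\frac{\log (M/2)}{C}+\frac{\log(1/\epsilon)}{C_1}$$
plus a periodic function of $\log(1/\epsilon)$, plus $o(1)$. A similar expansion holds for fixed $\epsilon$. The periodic function is defined by a limit, and we confine it to an explicit interval, which for the BSC$(0.05)$ lies within $[-0.13,\,0.50]$ channel uses. We also prove a closed-form converse for all $M$ and $\epsilon\le 1/2$. The main tool is a coupling that lets a code with many messages reproduce the posterior of an optimal code with fewer messages.

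## I. Introduction

Noiseless feedback leaves the capacity of a memoryless channel unchanged [1], but it greatly improves reliability when the blocklength may depend on the outputs. Burnashev [2] found the optimal error exponent of such variable-length feedback (VLF) codes. To first order, they spend $\log M/C$ channel uses to make one message likely and $\log(1/\epsilon)/C_1$ more to confirm it.

For the BSC, simple sequential schemes perform very well. Horstein [3] proposed bisecting the posterior at every step, an idea later developed into posterior matching [4]. Naghshvar, Javidi and Wigger [5] showed that a related rule, now called the small-enough difference (SED) encoder, attains Burnashev's exponent. Yang and Wesel [6] asked what produces the constant term in its average blocklength and greatly reduced the bound on that term. Further refinements appear in [7], [8].

It has remained unknown what the constant term should be. For fixed $\epsilon$, the bounds of Polyanskiy, Poor and Verdú [9] differ by a term logarithmic in the blocklength. Yavas and Tan [10] improved the achievability bound, and Yavas [11] recently matched its logarithmic coefficient. The remainder in that converse is still unbounded.

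In this paper, we show that the minimum average blocklength over the BSC has an expansion with a vanishing remainder. Its constant term is an explicit number plus a periodic correction, and we bound the correction on both sides. The explicit part replaces $\log M$ by $\log(M/2)$, because the last bit of the message can be resolved during confirmation.

The difficulty is that an optimal code may exploit the whole shape of the posterior, whose dimension grows with $M$. We compare optimal codes of different sizes without identifying them. Horstein's scheme first reduces a large message set to a nearly uniform posterior on a much smaller one. A coupling then removes the remaining nonuniformity, while leaving the output distribution essentially unchanged.

Several ingredients have earlier sources. Potentials that combine entropy and log-odds go back to [2], [12]. The drift of the log-odds is the extrinsic Jensen–Shannon divergence of [5], and [11] compares it with the shortfall from capacity. Our contraction estimate for Horstein's scheme is of the kind used in [13], [14]. Grouping messages by their number of disagreements with the output is due to Berlekamp [15], and running two random walks until they meet is a classical coupling [16]. Lorden [17] obtained $o(1)$-optimal sequential tests when the observations cannot be controlled.

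Sec. II states the problem. Sec. III presents the results and the coupling analysis, and Sec. IV evaluates the bounds. The appendices prove the supporting lemmas.

## II. Problem Setup

Fix $0<p<1/2$ and $q=1-p$. Inputs $0$ and $1$ produce the output distributions $P_0=(q,p)$ and $P_1=(p,q)$. Logarithms are natural, $H$ is entropy and $h$ is binary entropy. Let
$$C=\log2-h(p),\qquad C_2=\log\frac qp,\qquad C_1=(q-p)C_2 .$$

The message $\theta$ is uniform on $\{1,\dots,M\}$. A VLF code consists of encoders $X_t=e_t(\theta,Y^{t-1})$, a stopping time $\tau\ge0$ of the outputs, and a decision $\hat\theta$ based on $Y^\tau$. As in [9], all three may depend on common randomness. Let $\ell^*(M,\epsilon)$ be the infimum of $\mathbb E[\tau]$ subject to $P_e=\Pr\{\hat\theta\ne\theta\}\le\epsilon$. Let $M^*(N,\epsilon)$ be the largest $M$ achievable with $\mathbb E[\tau]\le N$ and $P_e\le\epsilon$.

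The receiver's posterior is $\rho_i(t)=\Pr\{\theta=i\mid Y^t\}$. At each step the encoder chooses a *split* of the messages into those that send $0$ and those that send $1$. We write $\pi$ for the posterior mass of the first set and $\tilde\rho$ for the next posterior. We also write
$$\rho^*=\max_i\rho_i,\qquad u(x)=\log\frac{x}{1-x},\qquad U=u(\rho^*).$$

The strongest previous result is the following.

**Theorem 1** (achievability [7], [8]; converse [11]). *For fixed $\epsilon\in(0,1/2)$,*
$$-O(1)\le\log M^*(N,\epsilon)-\frac{NC}{1-\epsilon}+\frac{C}{C_1}\log N\le o(\log N).$$

*Remark 1.* Theorem 1 does not show that the middle expression is bounded. Our proofs do not use it.

## III. The Coupling Analysis of the Minimum Average Blocklength

Define
$$F(x)=\log2-h(x)-\frac{C}{C_1}(2x-1)u(x),\qquad \beta=\max_{1/2<x\le q}\frac{F(x)}{2x-1},$$
$$\omega=\frac{qC_2}{q-p},\qquad \alpha=\frac{\omega-1-\log\omega}{C_1}.$$

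**Theorem 2.** *Suppose that $\log(2q)/\log(2p)$ is irrational. There is a continuous function $\Delta$ of period $C_2$ with*
$$-\frac\beta C\le\Delta\le\frac\beta C+\alpha \tag{1}$$
*for which the following holds. Put $n=\log M/C$ and*
$$A(L)=\frac{\log(eC_1L)}{C_1}-\frac{\log2}{C}+\Delta(\log L).$$
*Then, as $M\to\infty$, uniformly in $0<\epsilon<1$,*
$$\ell^*(M,\epsilon)=n+\max_{L\ge n+A(n)}\{A(L)-\epsilon L\}+o(1). \tag{2}$$

The hypothesis excludes only countably many $p$, none of them rational. Indeed, let $p=a/b$ in lowest terms. If $(2q)^k(2p)^l=1$ with $k,l\ge1$, then $2^{k+l}(b-a)^ka^l=b^{k+l}$. This forces $a=b-a=1$, that is, $p=1/2$.

**Corollary 1.** *Under the same hypothesis, if $M\to\infty$ and $\epsilon\log M\to0$, then*
$$\ell^*(M,\epsilon)=\frac{\log(M/2)}{C}+\frac{\log(1/\epsilon)}{C_1}+\tilde\Delta\Big(\log\frac1\epsilon\Big)+o(1), \tag{3}$$
*where $\tilde\Delta(v)=\max_x\{(1+x-e^x)/C_1+\Delta(v+x-\log C_1)\}$ has period $C_2$ and also satisfies (1). If instead $\epsilon\in(0,1)$ is fixed and $N'=N/(1-\epsilon)\to\infty$, then*
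$$\log M^*(N,\epsilon)=CN'-\frac{C}{C_1}\log(eC_1N')+\log2-C\Delta(\log N')+o(1). \tag{4}$$

The lower bound has a finite-length form.

**Theorem 3.** *For every $0<p<1/2$, $M\ge2$ and $0<\epsilon\le1/2$,*
$$\ell^*(M,\epsilon)\ge\frac{\log(M/2)-\epsilon\log(M-1)-\beta}{C}+\frac{1-2\epsilon}{C_1}\log\frac{1-\epsilon}{\epsilon}. \tag{5}$$

*Proof:* See Appendix A. ∎

*Remark 2.* The function $\Delta$ is a limit of the values of optimal control problems with finitely many messages. Beyond (1), we give no formula for it, and we give no rate for the $o(1)$ term. Irrationality is used only in Lemma 4. For the exceptional $p$, the other lemmas still bound $\ell^*$ below and above by (2), with $\Delta$ replaced by the two ends of (1).

### A. The Loss of a Code

Throughout, $K$ denotes a constant that depends only on $p$ and may change from line to line. We allow any prior $\rho$ on a finite set with $\rho^*<1$. Define the weights
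$$w_i(t)=\rho_i(0)\prod_{s\le t}2P_{e_s(i,Y^{s-1})}(Y_s),\qquad W_t=\sum_iw_i(t),\qquad \Lambda_t=\log W_t .$$
Then $\rho_i(t)=w_i(t)/W_t$. Let $\mathbb Q$ be the law under which the outputs are independent fair bits. Each $w_i$ is a $\mathbb Q$-martingale, and $W_t$ is the density of the true output law with respect to $\mathbb Q$.

For every encoder, $S_t=\sum_{s\le t}\log 2P_{X_s}(Y_s)$ is a random walk with i.i.d. steps of mean $C$, and
$$-\log\rho_\theta(t)=-\log\rho_\theta(0)-S_t+\Lambda_t. \tag{6}$$
The conditional mean of the next increment of $\Lambda$ is the *loss* of the split,
$$\lambda(\pi)=\log2-h\big(p+(q-p)\pi\big).$$
It equals $C$ minus the mutual information of that step, and $0\le\lambda(\pi)\le C(2\pi-1)^2$. For every bounded stopping time $\sigma$,
$$C\,\mathbb E\sigma=H(\rho)-\mathbb EH(\rho(\sigma))+\mathbb E\Lambda_\sigma,\qquad \mathbb Ee^{-\Lambda_\sigma}=1,\qquad \mathbb E|\Lambda_\sigma|\le\mathbb E\Lambda_\sigma+2. \tag{7}$$

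One step changes a posterior by a factor of at most $q/p$, and a log-odds by at most $C_2$. Suppose message $i$ sends $x_i$ and the opposite side of the split has mass $\bar\pi_i$. With $P_Y$ the law of the next output,
$$\mathbb E\tilde\rho_i^{\,2}-\rho_i^2=\rho_i^2\,\chi^2(P_{x_i}\|P_Y)\ge4(q-p)^2\bar\pi_i^2\rho_i^2. \tag{8}$$
We write $\|\rho\|^2=\sum_i\rho_i^2$.

Assign a price $L$ to errors, and define
$$G_L(\rho)=\inf\mathbb E\big[\Lambda_\tau/C+L(1-\rho^*(\tau))\big],\qquad \Gamma_L(\rho)=G_L(\rho)-\frac{\log L}{C_1}.$$
The infimum is over encoders and bounded stopping times. An argument $M$ stands for the uniform prior on $M$ messages. Relabeling messages or adding messages of prior zero does not change $G_L$.

The Bellman equation reads
$$G_L(\rho)=\min\Big\{L(1-\rho^*),\ \min_{\text{splits}}\big[\lambda/C+\mathbb EG_L(\tilde\rho)\big]\Big\}.$$
Hence, for every encoder and bounded $\sigma$,
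$$G_L(\rho)\le\mathbb E\big[\Lambda_\sigma/C+G_L(\rho(\sigma))\big]. \tag{9}$$
Equality holds if minimizing splits are used and stopping is not optimal before $\sigma$.

**Lemma 1.**

*(a) $F\ge0$ on $[p,q]$ and $F\le0$ elsewhere. Moreover, $F(x)\le\beta|2x-1|$ and $C\le C_1/4$.*

*(b) If $\rho_i\ge1/2$, every split satisfies $\lambda+\mathbb EF(\tilde\rho_i)\ge F(\rho_i)$. Equality holds if $i$ is alone on its side.*

*(c) Let $\Phi(\rho)=[F(\rho^*)+\beta(2\rho^*-1)]\mathbf 1\{\rho^*>1/2\}$. Every split satisfies $\lambda+\mathbb E\Phi(\tilde\rho)\ge\Phi(\rho)$.*

*Proof:* See Appendix A. ∎

During confirmation the log-odds move on a lattice of span $C_2$, which is the source of the periodic term. Let
$$\psi(y)=y/C_1+e^{-y},\qquad \varphi(y)=\min_{j\in\mathbb Z}\psi(y+jC_2),\qquad y_0=\log(C_1/\omega).$$
The function $\psi$ is convex and $\psi(y_0)=\psi(y_0+C_2)$, so $\varphi=\psi$ on $[y_0,y_0+C_2]$. Thus $\varphi$ is Lipschitz and periodic, with minimum $\varphi_0=\log(eC_1)/C_1$ and maximum $\varphi_0+\alpha$.

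**Lemma 2.** *For all $L$ larger than a constant and all $\rho$,*
$$\varphi_0-\frac{\log2+\beta}{C}-\frac{\max(U,0)}{C_1}-\frac KL\le\Gamma_L(\rho)\le K. \tag{10}$$
*If $0\le U\le\frac12\log L$, then*
$$\big|\Gamma_L(\rho)-\varphi(U-\log L)+U/C_1\big|\le K(1+U)e^{-U}. \tag{11}$$

*Proof:* See Appendix B. ∎

**Lemma 3** (stability). *For every $\zeta>0$ there are $\eta\in(0,1)$ and $L_1$ with the following property. Suppose that $\rho^*\le1/2$, that $\|\rho-\rho'\|_1\le\eta$, that $L,L'\ge L_1$, and that $\log(L/L')$ is within $\eta$ of $C_2\mathbb Z$. Then $\Gamma_{L'}(\rho')\le\Gamma_L(\rho)+\zeta$.*

*Proof:* See Appendix C. ∎

Neither $\eta$ nor $L_1$ depends on the number of messages.

### B. Flattening and Coupling

**Definition 1.** A prior is *$(M,R,\xi)$-flat* if $\rho_i=e^{\gamma-k_iC_2}/M$ for some integers $k_i$ and some $|\gamma|\le\xi$, and the messages with $|k_i|>R$ have total mass at most $\xi$.

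**Lemma 4** (flattening). *Let $\log(2q)/\log(2p)$ be irrational. For every $\xi\in(0,1)$ there is $R$ such that the following holds whenever $M\ge R$ and $M'\ge e^RM$. For the uniform prior on $M'$ messages, there are an encoder and a bounded stopping time $\sigma$ such that $\mathbb E\Lambda_\sigma\le\xi$ and $\rho(\sigma)$ is $(M,R,\xi)$-flat with probability at least $1-\xi$.*

*Proof:* We use Horstein's scheme. At each step the messages that send $0$ form an initial segment of $\{1,\dots,M'\}$, chosen so that $|2\pi-1|\le\rho^*$. Fix a small $\delta\le1/3$, take $M\ge1/\delta$, and *abort* as soon as $\rho^*>\delta$.

Before an abort, both sides of the split have mass at least $1/3$ and $\lambda\le C\|\rho\|^2$. Summing (8) therefore gives
$$\mathbb E\Lambda_\sigma\le K\,\mathbb E\|\rho(\sigma)\|^2\le K\delta \tag{12}$$
for every bounded $\sigma$ not later than the abort. The same bound holds conditionally for the increment of $\Lambda$ after any earlier time.

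*Step 1: the posterior stays concentrated in level.* Let $m_s(t)$ be the mass at time $t$ of the segment used at step $s$, and put
$$\Psi_t=\sum_{s\le t}\sqrt{m_s(t)(1-m_s(t))}.$$
At a later step, either that segment or its complement lies entirely on one side of the split. The other set sends the opposite input with conditional probability at least $1/3$. The output laws given the two sets are thus at total variation distance at least $(q-p)/3$.

In expectation, each term of $\Psi_t$ is multiplied by the Bhattacharyya coefficient of these two laws. This is at most $c=\sqrt{1-(q-p)^2/9}<1$. So before an abort,
$$\mathbb E[\Psi_{t+1}\mid Y^t]\le c\,\Psi_t+1/2. \tag{13}$$

Put $\imath_t=-\log\rho_\theta(t)$ and $H_t=H(\rho(t))=\mathbb E[\imath_t\mid Y^t]$. The log-posteriors of two messages differ by at most $C_2$ times the number of past splits that separate them. Applying this to two independent samples from the posterior gives
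$$\mathbb E\big[|\imath_t-H_t|\;\big|\;Y^t\big]\le 2C_2\sum_{s\le t}m_s(t)(1-m_s(t))\le C_2\Psi_t. \tag{14}$$

*Step 2: approaching entropy $\log M$.* Call $t$ *good* if $t\log2q-\log(M'/M)$ is within $\xi/2$ of $C_2\mathbb Z$. The ratio $\log(2q)/C_2$ is irrational. Hence there is $g$, depending only on $p$ and $\xi$, such that every interval of length $g$ contains a good time. Let $R_0\ge6Cg$ be large.

We proceed in stages. A stage starts at a time $t$ at which
$$x:=H_t-\log M>R_0\qquad\text{and}\qquad\Psi_t\le\sqrt x .$$
Time $0$ qualifies if $R>R_0$. Choose $m\in[x/(2C),\,x/(2C)+g]$ such that $t+m$ is good. The stage ends at $t'=t+m$, or earlier on an abort. Note that $x-Cm\in[x/3,x/2]$.

Condition on $Y^t$. By (6), (7), (12), (14) and the variance of $S$,
$$\mathbb E\big|\imath_{t'}-\log M-x+C(t'-t)\big|\le K\sqrt x. \tag{15}$$
On an abort, $\theta$ is the most likely message with conditional probability more than $\delta$. In that case $\imath_{t'}\le\log(1/\delta)\le\log M$, and the absolute value in (15) is at least $x/3$. So the stage aborts with probability at most $K/(\delta\sqrt x)$.

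Put $x'=H_{t'}-\log M$. By (15) and conditional Jensen, the probability of no abort together with $x'\notin[x/4,3x/4]$ is at most $K/\sqrt x$. By (13), the expectation of $\Psi_{t'}$ on the event of no abort is at most $c^m\sqrt x+K\le K$. So, outside a further event of probability $K/\sqrt x$, we have $\Psi_{t'}\le\sqrt x/2\le\sqrt{x'}$.

If any of these exceptional events occurs, we stop and declare failure. Otherwise we start a new stage if $x'>R_0$, and stop with success if not. Since $x$ decreases geometrically, the final time $\sigma$ is bounded. For the same reason, the total failure probability is at most $K/(\delta\sqrt{R_0})$.

*Step 3: the final posterior.* On success, $\sigma$ is good and, modulo $C_2$,
$$\log\rho_i(\sigma)\equiv\sigma\log2q-\log M'-\Lambda_\sigma .$$
By (7) and (12), $\mathbb E[\Lambda_\sigma+e^{-\Lambda_\sigma}-1]\le K\delta$. Therefore $\Pr\{|\Lambda_\sigma|>\xi/2\}\le K\delta/\xi^2$. Outside this event the posterior has the form in Definition 1, with $|\gamma|\le\xi$.

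On success, (14) also gives $\mathbb E[|\imath_\sigma-\log M|\mid Y^\sigma]\le R_0+C_2\sqrt{R_0}$. By Markov's inequality, the mass with $|k_i|>R$ is at most $\xi$ when $R$ is large. Choosing $\delta$, then $R_0$, then $R$ completes the proof. ∎

A flat posterior is still far from uniform in total variation, so Lemma 3 does not apply to it. The next lemma bridges this gap.

**Lemma 5** (coupling). *For every $\zeta>0$ there are $\xi>0$ and $L_1$ with the following property. For every $R$ there is $M_0$ such that, for all $M\ge M_0$, all $L\ge L_1$ and every $(M,R,\xi)$-flat prior $\rho'$,*
$$\Gamma_L(\rho')\le\Gamma_L(M)+K\zeta .$$

*Proof:* Take $\eta$ and $L_1$ from Lemma 3, and put $\xi=\eta/20$. Deleting the messages with $|k_i|>R$ and renormalizing moves $\rho'$ by at most $2\xi$. At a cost of $\zeta$, we may therefore assume that all $|k_i|\le R$ and $|\gamma|\le3\xi$. We will fix a horizon $T$ in terms of $R$ and $\zeta$, and then take $M$ large.

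*Step 1: the reference system.* Apply minimizing splits to the uniform prior on $M$ messages for $T$ steps. All posteriors stay below $1/2$, so by (10) stopping is not optimal when $L_1$ is large. Hence
$$\Gamma_L(M)=\mathbb E\big[\Lambda_T/C+\Gamma_L(\rho(T))\big],\qquad\mathbb E\Lambda_T\le K, \tag{16}$$
where the bound follows from (10).

The *level* of a message is the number of times its input has differed from the output. A message at level $d$ has weight $(2q)^te^{-dC_2}/M$. Let $n_t(d)$ be the number of messages at level $d$, and let $a_t(d)$ be the fraction of them that send $0$ next. Both are functions of $Y^t$.

Define a chain as follows. Start at $D_0=0$. At time $t$, draw $X=0$ with probability $a_t:=a_t(D_t)$ and $X=1$ otherwise. Pass $X$ through the channel to get $Y_{t+1}$, and set $D_{t+1}=D_t+\mathbf 1\{X\ne Y_{t+1}\}$. Messages at one level are equally likely. By induction, $(Y^t,D_t)$ therefore has the joint law of the outputs and the level of $\theta$.

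*Step 2: the reference encoder must split levels often.* Let $b_t\in\{a_t,1-a_t\}$ be the probability of the input drawn at time $t$. Messages with the same level and the same input move to the same level. Thus $n_{t+1}(D_{t+1})\ge b_t\,n_t(D_t)$. The posterior mass of level $D_T$ is at most one, so
$$\sum_{t<T}\log\frac1{b_t}\ge\log\frac{M}{n_T(D_T)}\ge T\log2q-D_TC_2-\Lambda_T .$$

Here $D_T$ is binomial with parameters $T$ and $p$, and $\mathbb E|\Lambda_T|\le K$. So the right side is at least $CT/2$, except with probability $K/T$. The terms $\log(1/b_t)-h(a_t)$ are martingale differences with bounded variances. Hence $\sum_{t<T}h(a_t)\ge CT/4$, except with probability $K/T$. Since $h(a)\le2\sqrt{a(1-a)}$, the Cauchy–Schwarz inequality gives
$$\Pr\Big\{\sum_{t<T}a_t(1-a_t)<C^2T/64\Big\}\le K/T. \tag{17}$$

*Step 3: a second chain with the same outputs.* Let $D'_0=k_i$ with probability $\rho'_i$. At time $t$, after drawing $X$ and $Y_{t+1}$, define $X'$ as follows.

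- If $D'_t=D_t$, put $X'=X$.
- Otherwise, draw $X'$ from the conditional law of $X$ given $(Y^{t+1},D_t)$, independently of $X$.

Set $D'_{t+1}=D'_t+\mathbf 1\{X'\ne Y_{t+1}\}$. Given the past, $(X',Y_{t+1})$ has the same law as $(X,Y_{t+1})$. So $Y_{t+1}$ is also a BSC output for the input $X'$.

The difference $D'_t-D_t$ is a martingale with steps in $\{0,\pm1\}$, absorbed at $0$. Before absorption it moves with conditional probability
$$\sum_y\frac{2a_t(1-a_t)P_0(y)P_1(y)}{a_tP_0(y)+(1-a_t)P_1(y)}\ge4p\,a_t(1-a_t).$$

Let $b=\lceil T^{1/3}\rceil>R$, and let $\nu$ be the first time that $|D'_t-D_t|\in\{0,b\}$. The value $b$ is reached with probability at most $R/b$. Optional stopping of the square gives $4p\,\mathbb E\sum_{t<\nu\wedge T}a_t(1-a_t)\le b^2$. With (17), this yields $\Pr\{\nu>T\}\le Kb^2/T$. Therefore
$$\Pr\{D'_T\ne D_T\}\le(R+K)T^{-1/3}.$$
Let $\mu$ and $\mu'$ be the conditional laws of $D_T$ and $D'_T$ given $Y^T$. Then $\mathbb E\|\mu-\mu'\|_1\le2(R+K)T^{-1/3}$. Fix $T$ so large that $\Pr\{\|\mu-\mu'\|_1>\eta/2\}\le\zeta$.

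*Step 4: an encoder for $\rho'$.* Give message $i$ the initial level $k_i$, and raise its level at each disagreement. At level $d$, let the fraction of messages that send $0$ be
$$\Pr\{X'=0\mid Y^t,\ D'_t=d\},$$
rounded to a whole number of messages.

Fix an output sequence $y^t$. Without rounding, the total weights of the levels would obey the same linear recursion as the numbers $2^t\Pr\{Y^t=y^t,D'_t=d\}$, with the same initial values. Rounding misplaces at most one message per level and step. So the two arrays differ by $O(1/M)$ in $\ell_1$, where the constant depends only on $p$, $R$ and $T$. Since $W_T\ge(2p)^T$, it follows that $W'_T/W_T=1+O(1/M)$. The posterior law of the level is also within $O(1/M)$ of $\mu'$.

At equal levels, the posteriors of single messages in the two systems have the ratio $r=e^\gamma W_T/W'_T$. Match messages of equal level as far as possible, and pad with messages of prior zero. For large $M$ this gives
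$$\|\rho'(T)-\rho(T)\|_1\le\|\mu-\mu'\|_1+2|r-1|+O(1/M)\le\|\mu-\mu'\|_1+\eta/2 .$$

Lemma 3 thus gives $\Gamma_L(\rho'(T))\le\Gamma_L(\rho(T))+\zeta$ with probability at least $1-\zeta$. Both quantities are always bounded by $K$ in absolute value. Apply (9) to $\rho'$, use $W'_T/W_T=1+O(1/M)$, and compare with (16). The lemma follows. ∎

### C. Proof of Theorem 2

Two more lemmas are needed. The first bounds the constant from above.

**Lemma 6.** *For all $L$ larger than a constant,*
$$\lim_{\delta\to0}\ \sup_{\rho^*\le\delta}\Gamma_L(\rho)\le\varphi_0+\alpha-\frac{\log2-\beta}{C}+K\frac{\log L}{L}.$$

*Proof:* See Appendix D. ∎

The second returns from the loss to the blocklength. Let $V_L$ be the infimum of $\mathbb E\tau+LP_e$ over codes with $M$ messages, and let $J_L=n+G_L(M)$.

**Lemma 7.** *We always have $V_L\le\min\{L,J_L\}$. As $M\to\infty$, we have $V_L\ge J_L-o(1)$ uniformly over all $L$ with $J_L\le L$.*

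*Proof:* See Appendix E. ∎

*Proof of Theorem 2:* Apply Lemma 3 with $\rho=\rho'$ uniform. As $j\to\infty$, the functions $s\mapsto\Gamma_{\exp(s+jC_2)}(M)$ converge, uniformly in $s\in[0,C_2]$ and in $M\ge2$. Their limits $\kappa_M$ have period $C_2$, and are uniformly bounded and equicontinuous.

Fix $\zeta>0$. Take $\xi\le\zeta$ from Lemma 5 and then $R$ from Lemma 4. Combine the two lemmas through (9), using (10) on the event that flattening fails. For all large $M$ and all $M'\ge e^RM$, we obtain
$$\kappa_{M'}(s)\le\kappa_M(s)+K\zeta .$$
Hence $\limsup_M\kappa_M(s)\le\liminf_M\kappa_M(s)$, so $\kappa_M$ has a limit $\kappa$. By equicontinuity, the convergence is uniform and $\kappa$ is continuous.

Put $\Delta=\kappa-\varphi_0+\log2/C$. We have shown that
$$G_L(M)=A(L)+o(1)\qquad\text{as }\min(M,L)\to\infty. \tag{18}$$
The bounds (1) follow from (10) and Lemma 6.

Because of common randomness, $\ell^*(M,\cdot)$ is convex. It is also nonincreasing and finite on $(0,1)$. Thus
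$$\ell^*(M,\epsilon)=\sup_{L\ge0}\{V_L-\epsilon L\}.$$
The function $J_L$ is concave in $L$, equals $n$ at $L=0$, and grows logarithmically. So there is a unique $L_0$ with $J_{L_0}=L_0$, and $J_L\le L$ exactly when $L\ge L_0$. For $L\le L_0$, we have $V_L-\epsilon L\le(1-\epsilon)L_0=J_{L_0}-\epsilon L_0$. Lemma 7 therefore gives
$$\ell^*(M,\epsilon)=\sup_{L\ge L_0}\{J_L-\epsilon L\}+o(1)$$
uniformly in $\epsilon$.

The function $A$ is uniformly continuous in $\log L$. By (18), $L_0=n+A(n)+o(1)$. Substituting this and (18) into the last display proves (2). ∎

*Proof of Corollary 1:* Substitute $L=e^x/(C_1\epsilon)$ in (2). The unconstrained maximizer has bounded $x$, so it is feasible once $\epsilon n$ is small. This gives (3). The function $1+x-e^x$ has maximum $0$, so $\tilde\Delta$ satisfies (1).

Now fix $\epsilon$. Values of $L$ that exceed the left endpoint in (2) by more than $\sqrt n$ are suboptimal for large $n$. On the remaining range, $A(L)=A(n)+o(1)$. Hence $\ell^*=(1-\epsilon)(n+A(n))+o(1)$. Solving for $n$ gives $n=N'-A(N')+o(1)$, which is (4). ∎

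## IV. Numerical Evaluation

The table evaluates (1). The last three columns are in channel uses, rounded so as to widen the interval.

| $p$ | $C$ (nats) | $C_1$ (nats) | $\beta/C$ | $\alpha$ | Interval containing $\Delta$ and $\tilde\Delta$ |
|---|---|---|---|---|---|
| 0.05 | 0.4946 | 2.6500 | 0.129 | 0.368 | $[-0.13,\ 0.50]$ |
| 0.11 | 0.3466 | 1.6308 | 0.082 | 0.317 | $[-0.09,\ 0.40]$ |
| 0.25 | 0.1308 | 0.5493 | 0.038 | 0.271 | $[-0.04,\ 0.31]$ |

For these channels, the explicit terms of (3) determine the optimum asymptotically to within half a channel use. The interval is wider for very small $p$. As $p\to1/2$ it tends to $[0,1/4]$, although the term $\log2/C$ grows without bound. The unevaluated term $C\Delta$ in (4) is then $O((1-2p)^2)$ nats.

Finally, take the largest example simulated in [6], with $p=0.05$, $\epsilon=10^{-3}$ and $M=2^{25}$. Theorem 3 shows that every code needs at least $36.0$ channel uses on average. The converse from Fano's inequality [9] gives about $35.0$, and the achievability bound in [6, Theorem 2] gives about $44.3$.

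## Appendix A: Proofs of Lemma 1 and Theorem 3

*Lemma 1(a).* With $y=2x-1$,
$$\log2-h(x)=\sum_{k\ge1}\frac{y^{2k}}{2k(2k-1)},\qquad y\,u(x)=\sum_{k\ge1}\frac{2y^{2k}}{2k-1}.$$
The ratio of these series is a weighted mean of the numbers $1/(4k)$. The weights move toward larger $k$ as $|y|$ grows. So the ratio decreases from $1/4$, and it equals $C/C_1$ at $|y|=q-p$. All the claims follow, using $F(x)=F(1-x)$.

*Lemma 1(b).* Put $x=\rho_i$. Suppose that $i$ sends $0$, and that a fraction $a$ of the remaining mass also sends $0$. Given $\theta\ne i$, the output law is $\bar P=aP_0+(1-a)P_1$. By the chain rule, the mutual information of the step is
$$C-\lambda=h(x)-\mathbb Eh(\tilde\rho_i)+(1-x)\big(C-\lambda(a)\big). \tag{19}$$
The expected increment of $(2x-1)u(x)$ is $xD(P_0\|\bar P)+(1-x)D(\bar P\|P_0)$. Therefore
$$\lambda+\mathbb EF(\tilde\rho_i)-F(x)=C-(1-x)(C-\lambda(a))-\frac C{C_1}\big[xD(P_0\|\bar P)+(1-x)D(\bar P\|P_0)\big].$$
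The right side vanishes at $a=0$. It is affine in $x$, and it is nonnegative at $x=1$ because $D(P_0\|\bar P)\le C_1$.

It remains to check $x=1/2$. Put $z=1-2a$ and $v=u\big((1+(q-p)z)/2\big)/C_2$, both in $[-1,1]$. The two divergences sum to $C_1(1+z)(1+v)/2$. Since $F\ge0$ on $[p,q]$, we have $\lambda(a)\ge Czv$. The right side is thus at least
$$\frac C2\Big[1+zv-\frac{(1+z)(1+v)}2\Big]=\frac C4(1-z)(1-v)\ge0 .$$

*Lemma 1(c).* Let $f(x)=[F(x)+\beta(2x-1)]\mathbf 1\{x>1/2\}$, so that $\Phi(\rho)=\sum_if(\rho_i)$. By (a), $f\ge0$ on $[0,q]$, and $f(x)\ge F(x)+\beta(2x-1)$ everywhere.

A posterior that is at most $1/2$ is at most $q$ after one step. Its term in $\Phi$ therefore cannot decrease. If some $\rho_i>1/2$, apply (b) and $\mathbb E\tilde\rho_i=\rho_i$ to its term. ∎

*Theorem 3.* By truncation and continuity of (5) in $\epsilon$, we may assume that $\tau$ is bounded. Put $Z=1-\rho^*(\tau)$, so that $\mathbb EZ\le\epsilon$. Combine (7), Lemma 1(c), and the inequality $H(\rho(\tau))\le h(Z)+Z\log(M-1)$. This gives
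$$C\,\mathbb E\tau\ge\log M-\epsilon\log(M-1)-\mathbb E\big[h(Z)+\Phi(\rho(\tau))\big].$$
Let $\chi(z)=(1-2z)\log\frac{1-z}z$ for $z\le1/2$, and $\chi(z)=0$ otherwise. Then
$$h(Z)+\Phi(\rho(\tau))\le\log2+\beta-\frac C{C_1}\chi(Z).$$
The function $\chi$ is convex and nonincreasing, so Jensen's inequality gives (5). All expectations may include the common randomness. ∎

## Appendix B: Proof of Lemma 2

*Lower bound in (10).* By Lemma 1(c), the cost of any strategy is at least
$$\Phi(\rho)/C+\mathbb E\big[L(1-\rho^*(\tau))-\Phi(\rho(\tau))/C\big].$$
The first term is at least $-\max(U,0)/C_1$.

Suppose that $\rho^*(\tau)=1-z>1/2$. We use $h(z)\ge z\,u(1-z)$, $C\le C_1/4$ and $u(1-z)\ge\log(1/z)-2z$. The bracket is then at least
$$\Big(L-\frac2{C_1}\Big)z+\frac{\log(1/z)}{C_1}-\frac{\log2+\beta}C\ \ge\ \frac{\log\big(e(C_1L-2)\big)}{C_1}-\frac{\log2+\beta}C .$$
If $\rho^*(\tau)\le1/2$, the bracket is at least $L/2$, which is larger still. This proves the bound.

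*A potential for confirmation.* Define
$$g(x)=\frac{\log L}{C_1}+\frac{F(x)-\log2}{C}+x\,\varphi(u(x)-\log L).$$
For $U=u(x)\ge0$,
$$g(x)=\frac{\log L}{C_1}+\varphi(U-\log L)-\frac U{C_1}+O\big((1+U)e^{-U}\big). \tag{20}$$
Expanding the definition of $\varphi$ gives
$$v(x):=g(x)+\frac{h(x)}C=\frac{(1-x)(u(x)+\log L)}{C_1}+\min_{j\in\mathbb Z}\Big\{x\frac{jC_2}{C_1}+(1-x)Le^{-jC_2}\Big\}. \tag{21}$$
In particular, $v$ is concave.

If a message with $\rho_i\ge1/2$ is alone on its side, its log-odds change by $\pm C_2$. Lemma 1(b) and the periodicity of $\varphi$ then give
$$\lambda/C+\mathbb Eg(\tilde\rho_i)=g(\rho_i). \tag{22}$$

*Upper bounds.* When $\rho^*>1/2$, place the most likely message alone. Otherwise use a split with $|2\pi-1|\le\rho^*$. The SED encoder is a rule of this kind. Stop when $U\ge\log L+y_0$. If this holds initially, the cost is at most $K$, so assume that it does not.

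Let $\Pi(\rho)=g(\rho^*)$ if $\rho^*>1/2$, and $\Pi(\rho)=\log L/C_1$ otherwise. The quantity $\lambda/C+\mathbb E\Pi(\tilde\rho)-\Pi(\rho)$ has the following bounds.

- If $\rho^*>q$, it is zero by (22).
- If $\rho^*\le p$, it equals $\lambda/C\le\|\rho\|^2$.
- If $p<\rho^*\le q$, it is at most $K$.

In the last two cases, both sides of the split have mass at least $\min(p,1/4)$. By (8), the quantity is therefore always at most $K(\mathbb E\|\tilde\rho\|^2-\|\rho\|^2)$. Its expected sum is at most $K(1-\|\rho\|^2)\le2K(1-\rho^*)$.

The expected total loss is thus finite, and by (7) so is the expected stopping time. At that time $j=0$ attains the minimum in (21). Hence $L(1-\rho^*)\le g(\rho^*)+K\log L/L$. Applying (9) with truncation gives
$$G_L(\rho)\le\Pi(\rho)+K(1-\rho^*)+K\log L/L .$$
With (20), this proves the upper bounds in (10) and (11).

*Lower bound in (11).* Put $x_1=1-C/C_1$. By (10), we may assume that $\rho_i\ge x_1$ for some $i$. Use the notation of (19). The function $(s,t)\mapsto(s+t)v(s/(s+t))$ is concave, so $\mathbb Ev(\tilde\rho_i)$ is concave in $a$. It equals $v(x)-1$ at $a=0$, by (22) and (19), and it equals $v(x)$ at $a=1$. Hence $\mathbb Ev(\tilde\rho_i)\ge v(x)-1+a$.

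Also $C-\lambda(a)\le aD(P_0\|P_1)=aC_1$. By (19), for $x\ge x_1$ every split satisfies
$$\lambda/C+\mathbb Eg(\tilde\rho_i)-g(x)\ge a\big(1-(1-x)C_1/C\big)\ge0. \tag{23}$$

Take a nearly optimal strategy. By (10), it has $\mathbb E[1-\rho^*(\tau)]\le K\log L/L$. Sum (23) until time $\tau$, or until $\rho_i$ falls below $x_1$, whichever comes first.

The fall has probability at most $Ke^{-U}$, because $1-\rho_i$ is a nonnegative martingale. At that moment every posterior is bounded away from $1$. By (10), the remaining cost is then at least $g(\rho_i)-K$.

Without a fall, taking $j=0$ in (21) gives
$$L(1-\rho_i(\tau))\ge g(\rho_i(\tau))-(1-\rho^*(\tau))\log L/C_1 .$$
Altogether, $G_L(\rho)\ge g(\rho^*)-Ke^{-U}-K(\log L)^2/L$. The last term is at most $Ke^{-U}$ when $U\le\frac12\log L$. Now use (20). ∎

## Appendix C: Proof of Lemma 3

Fix a large $B$. Take $\eta$ small and $L_1$ large in terms of $B$. Use the minimizing splits for $(\rho,L)$ under both priors. Primes denote quantities computed from $\rho'$.

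The sum $E_t=\sum_i|w_i(t)-w'_i(t)|$ is a $\mathbb Q$-martingale. So $E_t/W_t$ is a nonnegative martingale under the output law for $\rho$, starting at most at $\eta$. Let $\sigma$ be the first time at which $U\ge B$, or $E_t/W_t>\sqrt\eta$, or $t=T$.

Before $\sigma$, stopping costs at least $L/(1+e^B)$, which by (10) is not optimal. Thus
$$\Gamma_L(\rho)=\mathbb E\big[\Lambda_\sigma/C+\Gamma_L(\rho(\sigma))\big].$$
By (10), $|\Gamma_L(\rho(\sigma))|\le KB$. Hence $\mathbb E|\Lambda_\sigma|\le KB$. By (7), $\mathbb E\sigma$ is bounded independently of $T$. Choose $T$ so that $\Pr\{\sigma=T\}\le\sqrt\eta$. The maximal inequality then shows that $U\ge B$ at time $\sigma$ with probability at least $1-2\sqrt\eta$.

On every path, $E_\sigma/W_\sigma\le(q/p)\sqrt\eta$. Consequently
$$|W'_\sigma/W_\sigma-1|\le K\sqrt\eta,\qquad\|\rho'(\sigma)-\rho(\sigma)\|_1\le K\sqrt\eta .$$
In particular, $|\Gamma_{L'}(\rho'(\sigma))|\le KB$. When $U\ge B$, we have $U\le B+C_2$ and $|U'-U|\le Ke^B\sqrt\eta$. By (11) and the Lipschitz property of $\varphi$, the two terminal values then differ by at most $K(Be^{-B}+e^B\sqrt\eta)$.

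By (9),
$$\Gamma_{L'}(\rho')\le\mathbb E\Big[\frac{W'_\sigma}{W_\sigma}\Big(\frac{\Lambda'_\sigma}C+\Gamma_{L'}(\rho'(\sigma))\Big)\Big]\le\Gamma_L(\rho)+K\big(Be^{-B}+e^B\sqrt\eta\big).$$
Choose $B$ and then $\eta$ to make the last term at most $\zeta$. ∎

## Appendix D: Proof of Lemma 6

Fix $L$. Let $\bar G=\lim_{\delta\to0}\sup_{\rho^*\le\delta}G_L(\rho)$, which is finite by (10). Put
$$b=\frac{\log L}{C_1}+\varphi_0+\alpha-\frac{\log2-\beta}C+K\frac{\log L}L .$$
Suppose that $\bar G>b$. We derive a contradiction.

*Step 1: one large message among small ones.* Suppose that message $i$ has mass $x\le1/2$ and all others have mass at most $\delta_1$. We claim that, uniformly in $x$,
$$G_L(\rho)\le\bar G-x(\bar G-b)+o(1)\qquad(\delta_1\to0). \tag{24}$$

When $\rho_i>1/2$, place $i$ alone. Otherwise add other messages to its side until $|2\pi-1|\le\max_{j\ne i}\rho_j$. Stop when $u(\rho_i)\ge\log L+y_0$, or $\rho_i<\delta_2$, or $t=T$. By (8) for message $i$, the expected duration is bounded in terms of $L$ and $\delta_2$. So the third case is unlikely when $T$ is large. For fixed $T$, the other posteriors remain at most $(q/p)^T\delta_1$.

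Let $\bar f(x)=[F(x)-\beta(2x-1)]\mathbf 1\{x>1/2\}$. By Lemma 1(a), $\bar f\le0$ everywhere, and $\bar f(x)\le F(x)-\beta(2x-1)$ for $x\ge p$. With Lemma 1(b), every step therefore satisfies
$$\lambda+\mathbb E\bar f(\tilde\rho_i)\le\bar f(\rho_i)+C(q/p)^{2T}\delta_1^2 .$$

Consider the potential $\bar f(x)/C+\bar G-x(\bar G-b)$, whose affine part is a martingale. In the first stopping case, $u(x)-\log L\in[y_0,y_0+C_2)$. Then
$$L(1-x)-\frac{\bar f(x)}C\le\frac{\log L}{C_1}+\psi(u(x)-\log L)+\frac{\beta-\log2+h(x)}C\le b,$$
so the potential is at least the cost of stopping. In the second case all posteriors are small, and $G_L$ exceeds the potential by at most a quantity that vanishes with $\delta_2$. Apply (9), and choose $\delta_2$, then $T$, then $\delta_1$. This proves (24).

*Step 2: random inputs isolate the first large message.* Fix $\delta_1<\delta<p/(2q)$. Start from any prior with $\rho^*\le\delta_0$. At every step, give all messages independent fair inputs, known to the receiver. Let $\sigma$ be the first time that $\rho^*\ge\delta$.

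Averaged over the inputs, $\lambda\le C\|\rho\|^2$ and $\bar\pi_i^2\ge(1-\delta)^2/4$. By (8),
$$\mathbb E\Lambda_\sigma\le K\,\mathbb E\|\rho(\sigma)\|^2\le K. \tag{25}$$
Here we truncate $\sigma$ and pass to the limit; its mean is finite by (7).

Let $\mathcal B$ be the event that the second largest posterior at time $\sigma$ exceeds $\delta_1$. We show that $\Pr(\mathcal B)\to0$ as $\delta_0\to0$, uniformly in the prior. For $a>1$ and $\delta'=\delta_1/a$,
$$\Pr(\mathcal B)\le\Pr\{|\Lambda_\sigma|>\log a\}+a\,\mathbb Q\{\text{at some time two weights are at least }\delta'\}.$$
The first term is at most $K/\log a$.

Under $\mathbb Q$, with these random inputs, the weights are independent. The second term is thus at most $a\sum_tc_t^2$, where a change of measure gives
$$c_t=\sum_i\mathbb Q\{w_i(t)\ge\delta'\}=\sum_i\rho_i\,\mathbb E\big[e^{-(S_t+\log\rho_i)};\ S_t+\log\rho_i\ge\log\delta'\big].$$
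The variable $S_t$ lives on a lattice of span $C_2$, and its atoms are at most $K/\sqrt t$. So $c_t\le K/(\delta'\sqrt t)$. The walk has positive drift and spends expected time at most $K$ in any unit interval. So $\sum_tc_t\le K/\delta'$. Finally, $c_t=0$ for $t<\log(\delta'/\delta_0)/\log2q$.

Together, these three facts give $\sum_tc_t^2\to0$ as $\delta_0\to0$. Letting $a\to\infty$ proves that $\Pr(\mathcal B)\to0$.

*Step 3.* Outside $\mathcal B$, we have $\delta\le\rho^*(\sigma)\le\delta q/p$ and $\|\rho(\sigma)\|^2\le K\delta^2+\delta_1$. Combine (9), (24) and (25). Let $\delta_0\to0$ and then $\delta_1\to0$. We obtain
$$\bar G\le K\delta^2+\bar G-\delta(\bar G-b).$$
For small $\delta$, this contradicts $\bar G>b$. ∎

## Appendix E: Proof of Lemma 7

To evaluate $V_L$, it suffices to consider deterministic codes with bounded $\tau$ and maximum a posteriori decisions. Put $Z=1-\rho^*(\tau)$ and $H_\tau=H(\rho(\tau))$. By (7),
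$$\mathbb E\tau+LP_e=n+\mathbb E\big[\Lambda_\tau/C+LZ-H_\tau/C\big]. \tag{26}$$
This gives $V_L\le J_L$. Stopping at time $0$ gives $V_L\le L$.

Now assume that $J_L\le L$, so that $L\ge n$. By Lemma 3, $G_{L'}(M)=G_L(M)+o(1)$ whenever $L'/L\to1$. It suffices to bound the expectation in (26) below by $G_{L'}(M)-o(1)$ for such an $L'$.

If $L>n^2$, use
$$H_\tau\le h(Z)+CnZ\le(Cn+\log L)Z+1/L$$
and take $L'=L-n-\log L/C$. This settles that case.

Suppose that $L\le n^2$. We may assume that (26) is at most $J_L$. Since $LZ-H_\tau/C\ge-\log2/C$, it follows that $\mathbb E\Lambda_\tau\le K\log n$. Put $m=n^{2/3}$ and
$$L'=L-\frac{(2C+1)m+1}{C}.$$
Let $\sigma$ be the earlier of $\tau$ and the first time that $\Lambda_t\ge m$. We split the sample space into three events determined by $Y^\sigma$. On each, we show that the cost in (26) remaining after $\sigma$ is at least $G_{L'}(\rho(\sigma))$, up to $o(1)$ in expectation. Then (9) completes the proof.

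*Case 1: $\Lambda_\sigma\ge m$.* By (7), this event has probability at most $K\log n/m$. The conditional remaining cost is at least $-\log2/C$, whereas $G_{L'}\le K\log n$. The expected shortfall is therefore $O(\log^2n/m)=o(1)$.

*Case 2: $\Lambda_\sigma<m$ and $\tau\ge n-m$.* Here $\sigma=\tau$. By Hoeffding's inequality, the event
$$\mathcal N=\Big\{\min_{t\ge n-m}S_t<C(n-2m)\Big\}$$
has probability smaller than any power of $1/n$. Outside $\mathcal N$, (6) gives $-\log\rho_\theta(\tau)\le(2C+1)m$.

Write $H_\tau=\mathbb E[-\log\rho_\theta(\tau)\mid Y^\tau]$. The most likely message contributes at most $Z$. The other messages contribute at most $(2C+1)mZ$ outside $\mathcal N$. Since $\Pr\{\rho_\theta(\tau)\le e^{-x}\}\le Me^{-x}$, the expected contribution of $\mathcal N$ is at most $2\Pr(\mathcal N)\log M+1/M=o(1)$. Thus, up to $o(1)$ in expectation,
$$LZ-H_\tau/C\ge L'Z\ge G_{L'}(\rho(\tau)).$$

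*Case 3: $\Lambda_\sigma<m$ and $\tau<n-m$.* Again $\sigma=\tau$. A correct decision with $S_\tau\le C(n-m/2)$ has probability at most $e^{-Cm/2}$. Indeed, this probability is the $\mathbb Q$-expectation of the weight of the decoded message, over outputs on which that weight is at most $e^{-Cm/2}$. By Hoeffding's inequality, the probability that $\max_{t\le n-m}S_t>C(n-m/2)$ is also smaller than any power of $1/n$. On this event we may therefore replace $LZ$ by $L$, with expected error $o(1)$.

By (7),
$$H(\rho)/C+G_L(\rho)=\inf\mathbb E\big[\tau+LZ+H_\tau/C\big].$$
For each fixed encoder and stopping rule, the expectation is concave in the prior. The left side is therefore concave and symmetric on the simplex, and it is largest at the uniform prior. Consequently
$$L-H_\tau/C\ge J_L-H_\tau/C\ge G_L(\rho(\tau))\ge G_{L'}(\rho(\tau)).$$
This completes the proof. ∎

## References

[1] C. E. Shannon, "The zero error capacity of a noisy channel," *IRE Trans. Inf. Theory*, vol. 2, no. 3, 1956.

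[2] M. V. Burnashev, "Data transmission over a discrete channel with feedback. Random transmission time," *Probl. Inf. Transm.*, vol. 12, no. 4, 1976.

[3] M. Horstein, "Sequential transmission using noiseless feedback," *IEEE Trans. Inf. Theory*, vol. 9, no. 3, 1963.

[4] O. Shayevitz and M. Feder, "Optimal feedback communication via posterior matching," *IEEE Trans. Inf. Theory*, vol. 57, no. 3, 2011.

[5] M. Naghshvar, T. Javidi, and M. Wigger, "Extrinsic Jensen–Shannon divergence: Applications to variable-length coding," *IEEE Trans. Inf. Theory*, vol. 61, no. 4, 2015.

[6] H. Yang and R. D. Wesel, "Finite-blocklength performance of sequential transmission over BSC with noiseless feedback," arXiv:1902.00593, 2019.

[7] H. Yang, M. Pan, A. Antonini, and R. D. Wesel, "Sequential transmission over binary asymmetric channels with feedback," *IEEE Trans. Inf. Theory*, vol. 68, no. 11, 2022.

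[8] R. C. Yavas, "Posterior matching over binary-input memoryless symmetric channels: Non-asymptotic bounds and low-complexity encoding," arXiv:2604.03038, 2026.

[9] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Feedback in the non-asymptotic regime," *IEEE Trans. Inf. Theory*, vol. 57, no. 8, 2011.

[10] R. C. Yavas and V. Y. F. Tan, "Variable-length feedback codes over known and unknown channels with non-vanishing error probabilities," arXiv:2401.16726, 2024.

[11] R. C. Yavas, "A tight second-order converse bound for variable-length feedback codes," arXiv:2609.11368, 2026.

[12] M. V. Burnashev and K. Sh. Zigangirov, "One problem of observation control," *Probl. Inf. Transm.*, vol. 11, no. 3, 1975.

[13] M. V. Burnashev and K. Sh. Zigangirov, "An interval estimation problem for controlled observations," *Probl. Inf. Transm.*, vol. 10, no. 3, 1974.

[14] R. Waeber, P. I. Frazier, and S. G. Henderson, "Bisection search with noisy responses," *SIAM J. Control Optim.*, vol. 51, no. 3, 2013.

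[15] E. R. Berlekamp, "Block coding with noiseless feedback," Ph.D. dissertation, MIT, 1964.

[16] T. Lindvall, *Lectures on the Coupling Method*. Wiley, 1992.

[17] G. Lorden, "Nearly-optimal sequential tests for finitely many parameter values," *Ann. Statist.*, vol. 5, no. 1, 1977.
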